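# A one-scale proof of the compact T(1) theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Villarroya's characterization of compact singular integrals on $L^p(\mathbb R)$, $1<p<\infty$, including the necessity of all three of his conditions. For sufficiency, the operator is tested only on pairs of bumps of equal size, and compactness comes from Hilbert–Schmidt approximation and dominated convergence. We use neither the David–Journé theorem nor almost-diagonal estimates between different scales.

## 1. Introduction

Villarroya [V] proved a compact analogue of the $T(1)$ theorem of David and Journé [DJ]. An operator $T$ with a standard kernel is compact on $L^p(\mathbb R)$ for all $1<p<\infty$ if and only if its kernel is a compact Calderón–Zygmund kernel, it satisfies a weak compactness condition, and $T1,T^*1\in\mathrm{CMO}$.

**Previous proofs.** The proof in [V] rests on a long analysis of $\langle T\psi_I,\psi_J\rangle$ for arbitrary pairs of intervals. The simplest earlier proof we know is that of Mitkovski and Stockdale [MS], who work in $\mathbb R^n$ and dispense with the kernel condition. Stockdale and Waters [SW] extend their method to two parameters. Fragkos, Green and Wick [FGW] prove a multilinear version through a wavelet representation. Cao, Liu, Si and Yabuta [CLSY] prove a bilinear version through a dyadic representation.

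**What is new.** Our contribution is a simpler proof of the whole theorem. We write $T$ in terms of operators of the form "a function on the upper half-plane times a family of convolutions". The hypotheses say directly that these are norm limits of Hilbert–Schmidt operators. We also derive all three necessary conditions from a single estimate. The table compares the steps with those of [MS].

| Step | In [MS] | Here |
|---|---|---|
| $L^2$ boundedness | Assumed, so [DJ] is needed to recover the statement of [V] | Obtained together with compactness |
| Coefficients of $T$ | A quoted almost-diagonal estimate for all pairs of scales | The one-scale bound (5), proved in a few lines |
| $T1\neq0$ | Subtraction of paraproducts, which must be Calderón–Zygmund operators with prescribed values at $1$ | One term added and subtracted in (6) |
| Compactness | Localized operators, a weighted Schur test and a Riesz–Kolmogorov theorem for frames | Hilbert–Schmidt operators and dominated convergence |
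| CMO | Vanishing Carleson measures, and endpoint compactness for necessity | Only the definition |
| Kernel condition | Not treated | Proved necessary |

**Borrowed ideas.** Differentiating a smoothed form of $T$ in the scale, and splitting off the value at $1$, come from Coifman and Meyer's proof [CM] of the classical $T(1)$ theorem. Organizing the remainder by translations is in the spirit of Figiel [F]. Approximating a CMO symbol by test functions goes back to Uchiyama [U]. Passing compactness through an integral is a known device; see [HO] for a general statement. For necessity, we use weakly null bumps as in [MS], average the kernel against narrow bumps as in [V], and split into near and far parts as in [FGW].

**Results used without proof.** Besides basic real and functional analysis, including the Plancherel and Riesz–Thorin theorems, we use two textbook facts. They are stated as (F1) and (F2) below, and neither concerns compactness.

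## 2. Definitions and statement

The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $*$ on an operator denotes the transpose. Fix any integer $N\ge1$. Let $\mathcal S_N$ be the Banach space of $C^N$ functions on $\mathbb R$ with
$$\|f\|_{(N)}=\max_{0\le n\le N}\sup_y\,(1+|y|)^N|f^{(n)}(y)|<\infty .$$

Throughout, $T:\mathcal S_N\to\mathcal S_N'$ is linear and continuous, so $\langle Tf,g\rangle$ is a bounded bilinear form on $\mathcal S_N$. We assume that $T$ has a *standard kernel* $K$. This means that
$$\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,dy\,dx$$
for $f,g$ with disjoint compact supports, and that for some $0<\delta\le1$,
$$|K(P)|\lesssim \frac1r,\qquad |K(P)-K(P')|\lesssim\frac{|P-P'|^\delta}{r^{1+\delta}}\quad\text{if }2|P-P'|<r. \tag{1}$$
Here $P=(x,y)$, $r=r(P)=|x-y|>0$ and $|P-P'|=|x-x'|+|y-y'|$.

Let $H=\mathbb R\times(0,\infty)$, with points $z=(x,t)$ and measure $d\mu=dx\,dt/t$. We write $z\to\infty$ when $|x|+t+1/t\to\infty$. A function on $H$ is *vanishing* if it is bounded and tends to $0$ as $z\to\infty$. Put
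$$a_z(y)=\frac1t\,a\Big(\frac{y-x}{t}\Big),\qquad I_z=\Big[x-\frac t2,\,x+\frac t2\Big].$$

**The distribution $T1$.** Let $g\in C_c^\infty$ have mean zero and support in $[x-t,x+t]$. Subtracting $K(x,y)$ and using (1) gives
$$\Big|\int K(v,y)g(v)\,dv\Big|\lesssim \frac{t^\delta\|g\|_1}{|y-x|^{1+\delta}}\qquad\text{for }|y-x|>2t. \tag{2}$$
Call $\chi_n\in C_c^\infty$ a *cutoff sequence* if $0\le\chi_n\le1$ and, on each bounded set, $\chi_n=1$ for all large $n$. By (2), the limit $\langle T1,g\rangle=\lim_n\langle T\chi_n,g\rangle$ exists and does not depend on the cutoff sequence.

The space CMO is the closure of $C_0(\mathbb R)$ in BMO, with functions taken modulo constants. Since $C_c^\infty$ is uniformly dense in $C_0$, it is dense in CMO.

**The three conditions.** Bounded functions $L,S,D:[0,\infty)\to[0,\infty)$ are *admissible* if $L(s),D(s)\to0$ as $s\to\infty$ and $S(s)\to0$ as $s\to0$.

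**(K)** *Compact kernel.* There are $0<\delta'\le1$ and admissible $L,S,D$ such that
$$|K(P)-K(P')|\lesssim\frac{|P-P'|^{\delta'}}{r^{1+\delta'}}\,L(r)S(r)D(|x+y|)\quad\text{if }2|P-P'|<r.$$

**(W)** *Weak compactness.* The following function is vanishing:
$$w(z)=\sup\big\{t\,|\langle Ta_z,\tilde a_z\rangle| : \|a\|_{(N)},\|\tilde a\|_{(N)}\le1\big\}.$$

**(C)** *Cancellation.* The functionals $T1$ and $T^*1$ are given by functions in CMO.

Condition (W) restates the one in [V]. Indeed, the functions $t^{1/2}a_z$ with $\|a\|_{(N)}\le1$ are exactly the $L^2$-normalized bumps of order $N$ and constant $1$ adapted to $I_z$. Villarroya asks for admissible $L,S,D$ such that, for each $\varepsilon>0$, there is $M\in\mathbb N$ with
$$w(z)\lesssim L(2^{-M}t)\,S(2^Mt)\,D\Big(\frac{\operatorname{diam}(I_z\cup J_M)}{M\max(t,2^M)}\Big)+\varepsilon,\qquad J_M=[-2^{M-1},2^{M-1}].$$
For fixed $M$ the product is vanishing, so this implies (W). Conversely, take $L=D=\mathbf 1_{[0,1]}$ and $S=\mathbf 1_{[1,\infty)}$. The product then equals $1$ on any given compact subset of $H$ once $M$ is large, so (W) implies his inequality.

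**Theorem** ([V]; for (d), see also [MS]). *The following are equivalent.*

- (a) *$T$ extends to a compact operator on $L^p(\mathbb R)$ for every $1<p<\infty$.*
- (b) *$T$ extends to a compact operator on $L^2(\mathbb R)$.*
- (c) *Conditions (K), (W) and (C) hold.*
- (d) *Conditions (W) and (C) hold.*

As usual, extensions are taken from $C_c^\infty$, and an operator with a bounded extension is identified with it. The main theorem of [V] is (a)⇔(c), with $N$ sufficiently large. The implications (a)⇒(b) and (c)⇒(d) are trivial. We prove (d)⇒(b)⇒(a) in Section 3 and (b)⇒(c) in Section 4.

The two textbook facts are the following.

**(F1)** (Carleson, Fefferman–Stein; [S, Ch. II §2 and Ch. IV §4.3].) If $\varphi,\psi\in C_c^\infty$ and $\int\psi=0$, then for $b\in\mathrm{BMO}$ and $f\in L^2$,
$$\int_H|\langle b,\psi_z\rangle|^2\,|\langle f,\varphi_z\rangle|^2\,d\mu\lesssim\|b\|_{\mathrm{BMO}}^2\|f\|_2^2 .$$

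**(F2)** (Calderón–Zygmund; [S, Ch. I §5] and duality.) An $L^2$-bounded operator with a standard kernel is bounded on $L^q$ for $1<q<\infty$.

## 3. Sufficiency

Fix an even $\varphi\in C_c^\infty$, supported in $[-1,1]$, with $\varphi\ge0$ and $\int\varphi=1$. Put
$$\psi=\varphi',\qquad \rho(y)=-2y\varphi(y),\qquad \varphi^h(y)=\varphi(y-h).$$
The functions $\psi$, $\rho$ and $\varphi^h-\varphi$ have mean zero.

For $a\in C_c^\infty$ let $W_af(z)=\langle f,a_z\rangle$. With the convention $\hat f(\xi)=\int f(y)e^{-iy\xi}\,dy$, the Fourier transform of $W_af(\cdot,t)$ is $\hat f(\xi)\hat a(-t\xi)$. Plancherel's theorem gives
$$\|W_af\|_{L^2(\mu)}^2\le\|f\|_2^2\int_{\mathbb R}|\hat a(s)|^2\,\frac{ds}{|s|}. \tag{3}$$
Thus $W_a:L^2(\mathbb R)\to L^2(\mu)$ is bounded when $\int a=0$. Since $|e^{-ihs}-1|\le2|hs|^{\delta/2}$, we also get
$$\|W_{\varphi^h-\varphi}\|\lesssim|h|^{\delta/2}. \tag{4}$$

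**Lemma 1.** *The following operators are compact from $L^2(\mathbb R)$ to $L^2(\mu)$:*

1. *$f\mapsto m\,W_af$, where $m$ is continuous and vanishing and $a\in C_c^\infty$ has mean zero;*
2. *$\Pi_bf=(W_\psi b)(W_\varphi f)$, where $b\in\mathrm{CMO}$.*

*Proof.* For any measurable $m$ and any $a\in C_c^\infty$, the operator $mW_a$ has integral kernel $m(z)a_z(y)$. Its squared Hilbert–Schmidt norm is therefore
$$\|a\|_2^2\iint_H|m(x,t)|^2\,\frac{dx\,dt}{t^2}.$$
This is finite if $m\in C_c(H)$. It is also finite if $m=W_\psi b$ with $b\in C_c^\infty$, because $|\hat\psi(s)|\lesssim\min(|s|,1)$ gives $\|W_\psi b(\cdot,t)\|_2\lesssim_b\min(t,1)$.

For part 1, approximate $m$ uniformly by functions in $C_c(H)$ and use (3). For part 2, approximate $b$ in BMO by functions in $C_c^\infty$ and use (F1). In each case the operator is a norm limit of Hilbert–Schmidt operators. ∎

For $f\in C_c^\infty$ define
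$$A_tf=\int_{\mathbb R} W_\varphi f(v,t)\,\varphi_{(v,t)}\,dv,\qquad V_Tf(z)=\langle TA_tf,\psi_z\rangle .$$
The operator $A_t$ is the mollifier with Fourier multiplier $\hat\varphi(t\xi)^2$. All integrals of test functions below are integrals of continuous $\mathcal S_N$-valued functions over bounded intervals, so they commute with the form of $T$.

**Lemma 2.** *If (W) holds and $b=T1\in\mathrm{CMO}$, then $V_T$ extends to a compact operator from $L^2(\mathbb R)$ to $L^2(\mu)$.*

*Proof.* Consider the one-scale coefficients
$$\theta_h(z)=t\,\langle T(\varphi^h)_z,\psi_z\rangle,\qquad\text{where }(\varphi^h)_z=\varphi_{(x+th,\,t)}.$$
They are continuous in $(h,z)$. By (W), each $\theta_h$ is vanishing, and $\|\theta_h\|_\infty\lesssim1$ for $|h|\le4$. For $|h|>4$ we have $|y-x|\ge(|h|-1)t$ on the support of $(\varphi^h)_z$, so (2) applies with $g=\psi_z$. Hence
$$\|\theta_h\|_\infty\lesssim(1+|h|)^{-1-\delta}. \tag{5}$$

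For fixed $z$, the functions $t\int_{-n}^n(\varphi^h)_z\,dh$ form a cutoff sequence. Therefore
$$\int_{\mathbb R}\theta_h(z)\,dh=\langle T1,\psi_z\rangle=W_\psi b(z).$$
Substitute $v=x+th$ in the definition of $A_tf$, then add and subtract $W_\varphi f$. This gives
$$V_Tf=\int_{\mathbb R}\theta_h\,W_{\varphi^h}f\,dh=\Pi_bf+\int_{\mathbb R}\theta_h\,W_{\varphi^h-\varphi}f\,dh. \tag{6}$$

Use the right side to define $V_Tf$ for all $f\in L^2$. By Minkowski's inequality,
$$\|V_Tf\|_{L^2(\mu)}\le\|\Pi_bf\|_{L^2(\mu)}+\int_{\mathbb R}\|\theta_hW_{\varphi^h-\varphi}f\|_{L^2(\mu)}\,dh .$$
By (4) and (5), the integrand is at most $C(1+|h|)^{-1-\delta/2}\|f\|_2$. So $V_T$ is bounded.

Now let $f_n\to0$ weakly in $L^2$. By Lemma 1, the first term tends to $0$ along $f_n$, and so does the integrand for each $h$. Dominated convergence gives $\|V_Tf_n\|_{L^2(\mu)}\to0$. Hence $V_T$ is compact. ∎

**Proof of (d)⇒(b).** Let $f,g\in C_c^\infty$ and put $F(t)=\langle TA_tf,A_tg\rangle$. The map $t\mapsto A_tf$ is $C^1$ from $(0,\infty)$ into $\mathcal S_N$ and tends to $f$ as $t\to0$. The same holds for $g$. So $F$ is $C^1$ and $F(0+)=\langle Tf,g\rangle$.

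We can write $A_tf=a_{(0,t)}$ with
$$a(y)=\int f(v)\,(\varphi*\varphi)(y-v/t)\,dv,$$
and $\|a\|_{(N)}$ is bounded uniformly for $t\ge1$. Doing the same for $g$, we get $|F(t)|\lesssim_{f,g} w(0,t)/t\to0$ as $t\to\infty$.

Next, $\hat\psi(s)=is\hat\varphi(s)$ and $\hat\rho(-s)=2i\hat\varphi'(s)$. Hence $-s\frac{d}{ds}\big(\hat\varphi(s)^2\big)=\hat\rho(-s)\hat\psi(s)$, which says that
$$-t\,\partial_tA_tg=\int_{\mathbb R} W_\rho g(x,t)\,\psi_{(x,t)}\,dx .$$
Apply the product rule to $F$, and use this identity for both $g$ and $f$:
$$\langle Tf,g\rangle=\int_0^\infty-tF'(t)\,\frac{dt}t=\int_H\big(V_Tf\cdot W_\rho g+W_\rho f\cdot V_{T^*}g\big)\,d\mu .$$
The last integral converges absolutely by (3) and Lemma 2, which applies to $T^*$ as well. Thus, on test functions,
$$T=W_\rho^*\,V_T+(V_{T^*})^*\,W_\rho .$$
Since $W_\rho$ is bounded and $V_T,V_{T^*}$ are compact, the right side is compact on $L^2$. ∎

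**Proof of (b)⇒(a).** Let $E_nf$ equal the average of $f$ on each dyadic interval of length $2^{-n}$ in $[-n,n]$, and $0$ elsewhere. The operators $E_n$ have finite rank, are contractions on every $L^q$, and converge strongly to the identity on $L^2$.

Compactness gives $\|T-E_nT\|_{2\to2}\to0$, and (F2) gives $\sup_n\|T-E_nT\|_{q\to q}<\infty$ for $1<q<\infty$. Given $p\ne2$, choose such a $q$ with $p$ strictly between $2$ and $q$. By Riesz–Thorin, $\|T-E_nT\|_{p\to p}\to0$. So $T$ is compact on $L^p$. ∎

## 4. Necessity

Assume (b). All three conditions will follow from the next estimate.

**Lemma 3.** *There is a vanishing function $\tau$ such that, for all measurable $a$ for which the right side is finite,*
$$\|Ta_z\|_2\le t^{-1/2}\,\tau(z)\,\sup_y\,(1+|y|)|a(y)| . \tag{7}$$

*Proof.* Let $\tau(z)$ be the supremum of $\|Tu\|_2$ over all $u=t^{1/2}a_z$ with $|a(y)|\le(1+|y|)^{-1}$. These functions satisfy $\|u\|_2\le\sqrt2$, so $\tau$ is bounded. They also satisfy
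$$|u(y)|\le\frac{t^{1/2}}{t+|y-x|}\le\min\big\{t^{-1/2},\ t^{1/4}|y-x|^{-3/4},\ |y-x|^{-1/2}\big\}.$$
The three bounds make $\int_{-R}^R|u|$ small, for fixed $R$, when $t$ is large, $t$ is small, or $|x|$ is large, respectively.

Consequently, any sequence $u_n$ of such functions with $z_n\to\infty$ tends to $0$ in $L^1_{\rm loc}$, and hence weakly in $L^2$. Compactness gives $\|Tu_n\|_2\to0$. Thus $\tau$ is vanishing. ∎

**Proof of (W).** By (7) and Cauchy–Schwarz, $w\le\sqrt2\,\tau$. ∎

**Proof of (K).** For $P=(x,y)$ put $\nu(P)=\max\{r,1/r,|x+y|\}$. Let $0<\eta<1/4$. The bumps $\varphi_{(y,\eta r)}$ and $\varphi_{(x,\eta r)}$ have integral $1$ and disjoint supports. By (1) and (7),
$$r|K(P)|\lesssim\eta^\delta+r\,\big|\langle T\varphi_{(y,\eta r)},\varphi_{(x,\eta r)}\rangle\big|\lesssim\eta^\delta+\eta^{-1}\tau(y,\eta r).$$
For fixed $\eta$ we have $(y,\eta r)\to\infty$ as $\nu(P)\to\infty$, because $|x+y|\le2|y|+r$. Since $\eta$ is arbitrary, $r|K(P)|\to0$ as $\nu(P)\to\infty$. So the bounded nonincreasing function
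$$\kappa(s)=\sup\{r(P)|K(P)|:\nu(P)\ge s/2\}$$
tends to $0$ as $s\to\infty$.

Suppose $2|P-P'|<r$, and write $r'=r(P')$. Then $r/2<r'<2r$ and $|x+y|\le|x'+y'|+r'$, so $\nu(P')\ge\nu(P)/2$. It follows that
$$|K(P)-K(P')|\le|K(P)|+|K(P')|\le 3\kappa(\nu(P))/r .$$
Take the geometric mean of this bound and the smoothness bound in (1), and use the monotonicity of $\kappa$:
$$|K(P)-K(P')|\lesssim\frac{|P-P'|^{\delta/2}}{r^{1+\delta/2}}\,\kappa(\nu(P))^{1/2}\le\frac{|P-P'|^{\delta/2}}{r^{1+\delta/2}}\big[\kappa(r)\,\kappa(1/r)\,\kappa(|x+y|)\big]^{1/6}.$$
This is (K) with $\delta'=\delta/2$, $L=D=\kappa^{1/6}$, $S(s)=\kappa(1/s)^{1/6}$ and $S(0)=0$. ∎

**Proof of (C).** Since $T^*$ is also compact, it suffices to treat $T1$. Write
$$\operatorname{osc}_z(u)=\frac1t\int_{I_z}|u-u_{I_z}|,$$
where $u_{I_z}$ is the mean of $u$ on $I_z$. Thus $\|u\|_{\rm BMO}=\sup_z\operatorname{osc}_z(u)$.

Let $|f|\le1$ have compact support. Since $T$ is bounded on $L^2$, mollifying $f$ shows that $Tf(v)=\int K(v,y)f(y)\,dy$ for almost every $v\notin\operatorname{supp}f$. Subtracting $K(x,y)$ and using (1), we get
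$$\operatorname{osc}_z(Tf)\lesssim\lambda^{-\delta}\qquad\text{if }\lambda\ge2\text{ and }f=0\text{ on }[x-\lambda t,x+\lambda t]. \tag{8}$$

Let $\chi_n$ be a cutoff sequence. Its restriction to $[x-\lambda t,x+\lambda t]$ has the form $t\,a_z$ with $|a|\le\mathbf 1_{[-\lambda,\lambda]}$. Apply (7) and Cauchy–Schwarz to this part, and (8) to the rest:
$$\omega(z):=\sup_n\operatorname{osc}_z(T\chi_n)\lesssim\lambda\,\tau(z)+\lambda^{-\delta}.$$
Since $\lambda\ge2$ is arbitrary, $\omega$ is vanishing.

By (8) applied to $\chi_n-\chi_k$, we have $\operatorname{osc}_z(T\chi_n-T\chi_k)\to0$ as $n,k\to\infty$, for every $z$. Hence the functions $b_n=T\chi_n-\int_0^1T\chi_n$ converge in $L^1_{\rm loc}$. Their limit $b$ represents $T1$ and satisfies $\operatorname{osc}_z(b)\le\omega(z)$. In particular, $b\in\mathrm{BMO}$.

Finally, put $\beta_n=\varphi_{(0,1/n)}*b_n$. Up to an additive constant, $\beta_n$ is a convolution of two $L^2$ functions, and such a convolution belongs to $C_0(\mathbb R)$. Also $\beta_n\to b$ in $L^1_{\rm loc}$, so $\operatorname{osc}_z(\beta_n-b)\to0$ uniformly on compact subsets of $H$. Since $\beta_n$ is an average of translates of $b_n$ by at most $1$,
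$$\operatorname{osc}_z(\beta_n-b)\le2\sup_{|v|\le1}\omega(x+v,t).$$
The right side is vanishing and independent of $n$, so the convergence is uniform on all of $H$. Therefore $\|\beta_n-b\|_{\rm BMO}\to0$, and $b\in\mathrm{CMO}$. ∎

This proves (b)⇒(c) and completes the proof of the Theorem.

## References

[CLSY] M. Cao, H. Liu, Z. Si and K. Yabuta, *A characterization of compactness via bilinear T1 theorem*, arXiv:2404.14013.

[CM] R. R. Coifman and Y. Meyer, *A simple proof of a theorem by G. David and J.-L. Journé on singular integral operators*, in Probability Theory and Harmonic Analysis, Dekker, 1986, 61–65.

[DJ] G. David and J.-L. Journé, *A boundedness criterion for generalized Calderón–Zygmund operators*, Ann. of Math. 120 (1984), 371–397.

[F] T. Figiel, *Singular integral operators: a martingale approach*, in Geometry of Banach Spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 95–110.

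[FGW] A. Fragkos, A. W. Green and B. D. Wick, *Multilinear wavelet compact T(1) theorem*, arXiv:2312.09185.

[HO] T. S. Hänninen and T. Oikari, *Compactness of operators via weak-integral representations*, arXiv:2612.08647.

[MS] M. Mitkovski and C. B. Stockdale, *On the T1 theorem for compactness of Calderón–Zygmund operators*, arXiv:2309.15819.

[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton Univ. Press, 1993.

[SW] C. B. Stockdale and C. Waters, *On the compactness of bi-parameter singular integrals*, arXiv:2601.05454.

[U] A. Uchiyama, *On the compactness of operators of Hankel type*, Tôhoku Math. J. 30 (1978), 163–171.

[V] P. Villarroya, *A characterization of compactness for singular integrals*, J. Math. Pures Appl. 104 (2015), 485–532; arXiv:1211.0672.
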